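# How Accurately Can Inertia Replace Delay? Optimal Rotator Models for Time-Delayed Oscillator Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weakly coupled Kuramoto–Daido network with delay can be approximated by a delay-free network of two-dimensional rotators on the same graph. The known reduction of this kind is formal and accurate to second order in the product of coupling and delay. We determine the best order that such a reduction can have on arbitrary directed graphs. It is four for a uniform delay, three for node-wise delays, and two for link-wise delays. Explicit rotator models attain these orders, and we prove error bounds for their trajectories and asymptotic vector fields with constants independent of network size and topology. Matching lower bounds hold for every local model with two variables per node. The fourth-order model has effective inertia $5\tau/12$ and reproduces all phase-locked states exactly. It reduces the error in the splay-state stability boundary from cubic to quintic order and applies also to swarmalators.

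*Introduction.* Transmission delays make an oscillator network infinite-dimensional. For weak coupling, they are commonly replaced by phase lags [1], which is correct to first order in the product $\varepsilon$ of coupling and delay but misses effects such as the bistability of synchrony and incoherence [2]. Smirnov, Munyayev, Bolotov, and Belykh [3] went one order further. Their multiple-time-scale expansion turns a Kuramoto–Daido (KD) network with uniform or node-wise delays into rotators with inertia and triadic coupling, and their simulations show good agreement for splay, chimera, and cyclops states. Their model is *local*: each rotator interacts only with its original neighbors.

Other approaches give up either locality or a fixed dimension. Fujii *et al.* [4,5] derived a second-order phase-only model with interactions along paths of length two. Bick, Rink, and de Wolff [6] showed how to compute phase-only reductions of general delay-coupled oscillators to any order. As we show below, a phase-only model of order $p$ must in general couple nodes $p$ links apart. Padé filters [7] raise the order by adding variables. The existence of an attracting finite-dimensional manifold at small delay is known from the work of Ryabov, Driver, and Chicone [8,9] (see also [10]), but this theory does not say how well a small local model can match the flow on it.

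In this Letter, we settle that question for two variables per node. We double the order of [3] for a uniform delay, raise it to three for node-wise delays, and cover link-wise delays, which [3] does not treat. We then prove that none of the three orders can be improved.

*Time-delayed model and its fourth-order reduction.* Consider the KD network

$$
\dot\theta_j(t)=\varpi+\omega_j+\frac{\varkappa}{N}\sum_{k=1}^N F_{jk}\big(\theta_k(t-\tau_{jk})-\theta_j(t)\big),\tag{1}
$$

with detunings $\omega_j$, $2\pi$-periodic $C^4$ coupling functions $F_{jk}$, and delays $0\le\tau_{jk}\le\tau$. Node $j$ *listens to* node $k$ if $F_{jk}\not\equiv0$. With $\phi_j=\theta_j-\varpi t$ and $H_{jk}(\vartheta)=(\varkappa/N)F_{jk}(\vartheta-\varpi\tau_{jk})$, Eq. (1) becomes

$$
\dot\phi_j(t)=\omega_j+\sum_k H_{jk}\big(\phi_k(t-\tau_{jk})-\phi_j(t)\big).\tag{2}
$$

The small parameter is $\varepsilon=\tau\max_j\big(|\omega_j|+\sum_k\|H_{jk}\|_{C^4}\big)$. The lag $\varpi\tau$ is unrestricted.

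Our reduced model gives each node a phase $\phi_j$ and a frequency $v_j$:

$$
\dot\phi_j=P_j,\qquad m_j\dot v_j+v_j=P_j+\beta\,(P_j-Q_j),\tag{3}
$$

where

$$
P_j=\omega_j+\sum_kH_{jk}(\phi_k-\phi_j-\tau_{jk}v_k),\qquad
Q_j=\omega_j+\sum_kH_{jk}(\phi_k-\phi_j+\tau v_j-2\tau P_j).
$$

The parameters depend on the structure of the delays:

| Delays | Inertia $m_j$ | $\beta$ | Order $p$ | Order in [3] |
|---|---|---|---|---|
| uniform, $\tau_{jk}=\tau$ | $5\tau/12$ | $1/12$ | 4 | 2 |
| node-wise, $\tau_{jk}=\tau_k>0$ | $\tau_j/2$ | 0 | 3 | 2 |
| link-wise, arbitrary $\tau_{jk}$ | $\tau/2$ | 0 | 2 | not covered |

In the first and third rows we set $\tau_j=\tau$. Delays attached to the receiver, $\tau_{jk}=\tau_j$, as in [3], reduce to the second row by the time shift $\phi_j(t)\mapsto\phi_j(t+\tau_j)$ [11].

The variable $v_j$ represents the mean frequency over the last delay interval, so that $\phi_k-\tau v_k$ is the delayed phase. The gain in order comes from one observation. The present phases of the neighbors of $j$ are the signals that $j$ will receive one delay later. Node $j$ can therefore estimate its own *future* frequency $\dot\phi_j(t+\tau)$ from local data, and $Q_j$ is this estimate. The classical Adams–Moulton quadrature [7] links past, present, and future frequencies and closes the equation for $v_j$. Evaluating (3) takes two sums over the links, as in [3].

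The second row is the simplest Padé approximation of the delay. In the variable $\chi_j=\phi_j-m_jv_j$, it reads

$$
m_j\ddot\chi_j+\dot\chi_j=\omega_j+\sum_kH_{jk}\big(\chi_k-m_k\dot\chi_k-\chi_j-m_j\dot\chi_j\big).
$$

Thus third order is reached with purely pairwise coupling. Multibody terms enter (3) only through the dependence of $Q_j$ on $P_j$.

**Theorem 1.** *There are absolute constants $\varepsilon_0,C>0$ such that the following statements hold, in the maximum norm, for every network with $\varepsilon\le\varepsilon_0$ and each row of the table.*

*(i) Each of the systems (2) and (3) has an invariant $N$-torus that is a $C^1$ graph over the phases. Every solution approaches a solution on this torus at rate $e^{-t/\tau}$.*

*(ii) The flows $\dot\phi=V(\phi)$ and $\dot\phi=\tilde V(\phi)$ on the two tori satisfy*

$$
\tau\|\tilde V-V\|_{C^1}\le C\varepsilon^{p+1}.\tag{4}
$$

*(iii) Let $\phi$ solve (2) with any continuous history on $[-\tau,0]$. Start (3) at $t_0=4\tau$ with the same phases and with $v_j=[\phi_j(t_0)-\phi_j(t_0-\tau_j)]/\tau_j$. Its phases $\tilde\phi$ satisfy*

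$$
|\tilde\phi(t)-\phi(t)|\le\varepsilon^p\big(e^{C\varepsilon(t-t_0)/\tau}-1\big),\qquad t\ge t_0.\tag{5}
$$

The proofs are in the Supplementary Material. For the delayed system, (i) is the classical result [8,9], which we reprove to control the constants. By (4), any feature of one flow that survives $C^1$ perturbations of that size is present in the other. By (5), for any random ensemble of histories, the distributions of the order parameters $r_n=|N^{-1}\sum_ke^{in\phi_k}|$ agree to $O(\varepsilon^p)$ in Wasserstein distance on the collective time scale $\tau/\varepsilon$.

Phase-locked states are captured with no error. If $\dot\phi_j=v_j=\Omega$ for all $j$, then $Q_j=P_j$, and (3) reduces to the exact locking condition of (2). Conversely, let $\dot\phi_j=\Omega$ with $v$ constant. The arguments of $H_{jk}$ in $Q_j$ and $P_j$ differ by $\tau(v_j+v_k-2\Omega)$, so $|v-\Omega|\le2\beta\varepsilon|v-\Omega|$. Hence $v_j=\Omega$, and the two systems have the same locked states and frequencies whenever $\varepsilon<6$.

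*Optimality of the reduction.* A *local two-dimensional model* is any autonomous $C^1$ system with two real variables per node in which the equations of node $j$ involve only $j$ and the nodes it listens to. Its form and its dependence on the network parameters are arbitrary. We test such models on periodic lattices of identical oscillators. We call a model *admissible* if it shares the translation symmetry of the lattice and represents synchrony by a symmetric equilibrium in the co-rotating frame.

**Theorem 2.** *For each row of the table there are a fixed lattice with sinusoidal coupling and a constant $c>0$ with the following property. For all sufficiently small $\varepsilon$ and every admissible model, some slow characteristic exponent of the synchronous state of (2) lies at distance at least $c\,\varepsilon^{p+1}/\tau$ from all exponents of the model in the same Fourier mode.*

Consequently, no local two-dimensional reduction valid on all directed graphs can improve the power in (4). In the last two rows, any two distinct positive delay values suffice to produce the obstruction. The theorem is in the spirit of accuracy barriers for difference schemes with a fixed stencil [12].

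*Global, one-harmonic coupling.* Let $\omega_j=0$, $\tau_{jk}=\tau$, and $H_{jk}(\vartheta)=(\varkappa/N)\sin(\vartheta-\tilde\alpha)$, and write $\tilde\varkappa=\varkappa\tau>0$. At a generalized splay state, $r_1=0$, the matrix $J_{jk}=H'_{jk}(\phi_k-\phi_j)$ has zero row sums and rank at most two [13]. The nontrivial eigenvalues of $\tau J$ are

$$
z=\frac{\tilde\varkappa}{2}\Big(\cos\tilde\alpha\pm\sqrt{r_2^2-\sin^2\tilde\alpha}\Big).
$$

Perturbations proportional to $e^{st/\tau}$ obey $z=se^s$ in the delayed network and $z=s+s^2$ in the model of [3]. In (3), the variations of $P$ and $Q$ are $J(\delta\phi-\tau\delta v)$ and $J\delta\phi$, which gives

$$
z=s+\tfrac5{12}s^2+\tfrac23sz-\tfrac1{12}z^2.\tag{6}
$$

On the slow branch, (6) expands as $\ln(z/s)=s-s^4/24-11s^5/720+O(s^6)$. The leading error in $s$ is therefore $z^5/24$, compared with $z^3/2$ for [3].

For $r_2<|\sin\tilde\alpha|$, write $z=i\nu e^{i\delta}$, with $\nu=\tfrac12\tilde\varkappa\sqrt{1-r_2^2}$ and $\sin\delta=-\cos\tilde\alpha/\sqrt{1-r_2^2}$. Taking $s$ purely imaginary gives the stability boundaries

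$$
\delta_{\rm delay}=\nu,\qquad
\delta_{\rm Ref.\,[3]}=\nu-\tfrac56\nu^3+O(\nu^5),\qquad
\delta_{\rm Eq.\,(3)}=\nu+\tfrac{19}{720}\nu^5+O(\nu^7).
$$

For $r_2=0$, the first is the incoherence boundary of [2]. Reference [3] reports that its boundary starts to depart from the exact one near $\tilde\varkappa=0.5$. There, the two leading error terms equal $1.3\times10^{-2}$ and $2.6\times10^{-5}$.

*Beyond phase oscillators.* Theorem 1 also holds for vector-valued phases, and hence gives a fourth-order reduction of the delayed swarmalators studied in [3]. Estimate (5) keeps its order under slowly varying forcing and holds with $p=2$ under arbitrary weak bounded forcing. With $d$ variables per node, the same proof yields local models of order $2d-1$ for node-wise delays and order $d$ for link-wise delays (Supplementary Sec. III).

*Conclusions.* Two variables per node can replace a uniform delay to fourth order, node-wise delays to third order, and link-wise delays to second order, and these limits are sharp. The barriers concern arbitrary directed graphs, so special topologies may allow more. We have not evaluated $\varepsilon_0$ or $C$, and we do not bound infinite-time basin probabilities. The optimal orders for $d>2$ remain open.

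---

# Supplementary Material

## I. Derivation of the Reduced Model and Proof of Theorem 1

### A. Basic Assumptions

We measure time in units of $\tau$, so that $\tau=1$ and $0<m_j\le1/2$. We use the maximum norm and the induced operator norms, and $C$ denotes absolute constants. With $u=(\phi,v)$, write (3) as

$$
\dot\phi=P(u),\qquad m\dot v+v=R(u),\qquad R=P+\beta(P-Q).
$$

In each component, the $C^4$ norms of the link terms add up to at most $\varepsilon$. Hence $\mathcal N=(P,R)$ and its first two derivatives are bounded by $C\varepsilon$, whatever the network. The same holds for the right-hand side of (2) as a function of the history. Solutions of both systems exist for all positive times.

### B. Invariant Tori

We use the standard Lyapunov–Perron method. For $\gamma\in\{1/2,1\}$, let $X_\gamma$ be the space of continuous functions on $t\le0$ with finite norm $\|u\|_\gamma=\sup e^{\gamma t}|u(t)|$. Define

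$$
\mathcal L(f,g)(t)=\Big(\int_0^tf(s)\,ds,\ \int_0^\infty m^{-1}e^{-s/m}g(t-s)\,ds\Big).
$$

Its two components have norms at most $1/\gamma\le2$ and $\max_j(1-\gamma m_j)^{-1}\le2$. The homogeneous solutions $e^{-t/m_j}$ do not lie in $X_1$. Therefore $u\in X_1$ solves (3) with $\phi(0)=\xi$ if and only if

$$
u=(\xi,0)+\mathcal L\mathcal N(u).\tag{S.1}
$$

For small $\varepsilon$, the right-hand side is a contraction with constant $1/2$ in both spaces. So there is a unique solution $u(\cdot\,;\xi)$, and it is Lipschitz in $\xi$ with values in $X_{1/2}$.

The linearization of (S.1) likewise has a unique solution $u'$, with $\|u'\|_{1/2}\le C$. The Taylor remainder of $\mathcal N$ at an increment $h$ has $X_1$ norm at most $C\varepsilon\|h\|_{1/2}^2$. Consequently,

$$
\|u(\cdot\,;\xi+\eta)-u(\cdot\,;\xi)-u'\eta\|_1\le C|\eta|^2
$$

uniformly in $\xi$. Thus $u$ is $C^1$ in $\xi$, with $\partial_\xi u=u'$.

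Time translates of these solutions again lie in $X_1$. By uniqueness, the states $u(0;\xi)$ form an invariant graph, which is $2\pi$-periodic in each $\xi_j$. The vector field on it is $\tilde V(\xi)=P(u(0;\xi))$.

For (2), we apply the same argument on $t\le1$, keeping only the first component of $\mathcal L$. Its norm is still at most 2, and a delay changes the weighted norms by at most a factor $e$. We obtain solutions $\phi(t;\xi)$ with $|\partial_\xi\phi|\le Ce^{-t/2}$, and $V(\xi)=\dot\phi(0;\xi)$.

To prove attraction, take a solution $u$ of either system on $t\ge0$ and extend it to $t<0$ by the constant $u(0)$. The extension satisfies the equations up to an additive residual $b(t)$ that is bounded and vanishes for $t>1$. Let $\mathcal L_\infty$ be $\mathcal L$ with $\int_0^t$ replaced by $-\int_t^\infty$. It has norm at most 2 for the weight $e^t$ on the whole line. By contraction, the equation

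$$
h=\mathcal L_\infty\big[\mathcal N(u+h)-\mathcal N(u)-b\big]
$$

has a solution with $\sup_{t\in\mathbb R}e^t|h(t)|<\infty$. Then $u+h$ is an exact solution whose past lies in $X_1$, so it lies on the torus. This proves (i).

### C. Residuals of the Reduced Model

Let $\phi$ solve (2), and let $\Delta_{jk}$ be the argument of $H_{jk}$ there. For $n\ge2$, the derivative $\phi_j^{(n)}$ is a sum of terms

$$
H_{jk}^{(i)}(\Delta_{jk})\,\Delta_{jk}^{(n_1)}\cdots\Delta_{jk}^{(n_i)},\qquad n_1+\dots+n_i=n-1.
$$

Starting from $|\dot\phi|\le\varepsilon$, induction gives, for $1\le n\le4$,

$$
|\phi^{(n)}(t)|\le C\varepsilon^n,\qquad |\partial_\xi\phi^{(n)}(t)|\le C\varepsilon^ne^{-t/2}.\tag{S.2}
$$

The first bound holds for $t>n-1$ for an arbitrary history, and for all $t$ on the torus. The second holds on the torus for $t\le1$.

Set $\bar v_j(t)=[\phi_j(t)-\phi_j(t-\tau_j)]/\tau_j$ and $U=(\phi,\bar v)$. Define the residuals

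$$
\rho=\dot\phi-P(U),\qquad r=m\dot{\bar v}+\bar v-R(U).
$$

We claim that

$$
|\rho|\le C\varepsilon^{p+1},\qquad|r|\le C\varepsilon^p\tag{S.3}
$$

for $t\ge4$, and for all $t$ on the torus.

*Uniform delay.* Since $\phi_k-\bar v_k=\phi_k(t-1)$, we have $P(U)=\dot\phi(t)$ and $\rho=0$. The argument of $H_{jk}$ in $Q_j(U)$ equals $\phi_k(t)-\phi_j(t+1)+e_j$, where

$$
e_j=\phi_j(t+1)-\phi_j(t-1)-2\dot\phi_j(t)=O(\varepsilon^3).
$$

Comparison with (2) at time $t+1$ gives $Q(U)=\dot\phi(t+1)+O(\varepsilon^4)$. Hence

$$
r=\int_{t-1}^t\dot\phi\,ds-\Big[\tfrac5{12}\dot\phi(t-1)+\tfrac8{12}\dot\phi(t)-\tfrac1{12}\dot\phi(t+1)\Big]+O(\varepsilon^4).
$$

The bracket integrates $1$, $s$, and $s^2$ exactly. The quadrature error is thus at most $C\sup|\phi^{(4)}|$, and $r=O(\varepsilon^4)$.

*Node-wise and link-wise delays.* In both cases,

$$
r_j=\bar v_j-\tfrac12\big[\dot\phi_j(t)+\dot\phi_j(t-\tau_j)\big]+\rho_j.
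$$

The first two terms are the error of the trapezoidal rule, which is $O(\varepsilon^3)$. For node-wise delays, $\rho=0$. For link-wise delays, $\phi_k-\tau_{jk}\bar v_k=\phi_k(t-\tau_{jk})+O(\varepsilon^2)$, so $\rho=O(\varepsilon^3)$. This proves (S.3).

Each error above is either a Taylor remainder, which is an integral of some $\phi^{(n)}$ against a fixed kernel, or such a remainder $e$ multiplied by $\int_0^1H'_{jk}(\Delta+\vartheta e)\,d\vartheta$ and summed over $k$. Differentiating these expressions and using (S.2), we find on the torus, for $t\le0$,

$$
|\partial_\xi\rho|\le C\varepsilon^{p+1}e^{-t/2},\qquad|\partial_\xi r|\le C\varepsilon^pe^{-t/2}.\tag{S.4}
$$

### D. Comparison of Vector Fields and Trajectories

On the torus of (2), the function $U$ satisfies (S.1) with the extra term $\mathcal L(\rho,r)$. Subtracting the two equations gives $\|u-U\|_{1/2}\le C\varepsilon^p$. Subtracting their $\xi$-derivatives gives

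$$
\|\partial_\xi(u-U)\|_1\le C\varepsilon\|\partial_\xi(u-U)\|_1+C\varepsilon\|u-U\|_{1/2}\|\partial_\xi U\|_{1/2}+C\varepsilon^p,
$$

so $\|\partial_\xi(u-U)\|_1\le C\varepsilon^p$. Now

$$
\tilde V-V=P(u(0;\xi))-P(U(0;\xi))-\rho(0;\xi).
$$

The first two derivatives of $P$ are $O(\varepsilon)$, so (4) follows from (S.3) and (S.4).

For (iii), let $E(t)$ and $Z(t)$ be the suprema of $|\tilde\phi-\phi|$ and $|v-\bar v|$ over $[t_0,t]$. Both vanish at $t_0$. Variation of constants in the $v$-equation gives $Z\le C\varepsilon(E+Z)+C\varepsilon^p$, and hence $Z\le C\varepsilon E+C\varepsilon^p$. The phase equation then gives

$$
E(t)\le\int_{t_0}^t\big[C\varepsilon(E+Z)+C\varepsilon^{p+1}\big]ds\le C\varepsilon\int_{t_0}^t(E+\varepsilon^p)\,ds.
$$

Gronwall's inequality yields (5). ∎

## II. Order Barriers and Proof of Theorem 2

### A. Test Networks

Let $\omega_j=0$ and $H_{jk}=g\sin$ on every link, so that $\varepsilon$ is $g$ or $2g$. Fix distinct delays $a,b\in(0,1]$. We linearize at $\phi=0$, label Fourier modes by seventh roots of unity $\zeta,\zeta_i$, and denote the characteristic exponent by $\lambda$.

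*Uniform delay.* On the ring $\mathbb Z_7$, node $n$ listens to $n+1$. With $\sigma=\lambda+g$ and $w=ge^g\zeta$, the characteristic equation is

$$
w=\sigma e^\sigma.\tag{S.5}
$$

*Link-wise delays.* On $\mathbb Z_7^2$, node $n$ listens to $n+\mathbf e_1$ with delay $a$ and to $n+\mathbf e_2$ with delay $b$. With $\sigma=\lambda+2g$, $w_1=ge^{2ga}\zeta_1$, and $w_2=ge^{2gb}\zeta_2$, we get

$$
\sigma=w_1e^{-a\sigma}+w_2e^{-b\sigma}.\tag{S.6}
$$

*Node-wise delays.* Each site of $\mathbb Z_7^3$ carries two nodes, $n$ and $n'$. Node $n$ listens to $n+\mathbf e_1$ and $n'$ with delay $a$. Node $n'$ listens to $(n+\mathbf e_2)'$ and $n+\mathbf e_3$ with delay $b$. Shifting these delays to the senders does not change the exponents. With $\sigma,w_1,w_2$ as for (S.6) and $w_3=g^2e^{2g(a+b)}\zeta_3$, we get

$$
w_3=(A-w_1)(B-w_2),\qquad A=\sigma e^{a\sigma},\quad B=\sigma e^{b\sigma}.\tag{S.7}
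$$

The *slow exponents* are the roots of size $O(g)$. As $g\to0$, the ratio $\sigma/g$ tends to $\zeta$, to $\zeta_1+\zeta_2$, or to a root of $(x-\zeta_1)(x-\zeta_2)=\zeta_3$, respectively. The last two roots are distinct because $|\zeta_1-\zeta_2|<2$.

The slow exponents are the eigenvalues of $DV(0)$, and they are simple within each mode. A perturbation of a Fourier block of size $\delta\ll g$ therefore moves them by $O(\delta)$. This is why Theorem 2 rules out a better power in (4).

### B. Characteristic Polynomials of Local Models

The linearization of an admissible model has one $2\times2$ block for each type of node and each type of link. Its characteristic polynomial $\Pi$ is monic in $\lambda$, and hence nonzero.

For (S.5) and (S.6), $\Pi$ is the determinant of a $2\times2$ matrix with entries affine in $\sigma$ and the $w$-variables. So it has total degree at most two.

For (S.7), the matrix is $4\times4$. Its diagonal blocks are affine in $(\sigma,w_1)$ and in $(\sigma,w_2)$. One off-diagonal block is constant, and the other is proportional to $w_3$. Each term of the determinant uses equally many entries from the two off-diagonal blocks, so

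$$
\Pi=\Pi_0(\sigma,w_1,w_2)-w_3\big[q_0(\sigma)+q_1(\sigma)w_1+q_2(\sigma)w_2+q_3w_1w_2\big]+q_4w_3^2.\tag{S.8}
$$

Here $\deg\Pi_0\le4$, $\deg q_0\le2$, $\deg q_1,\deg q_2\le1$, and $q_3,q_4$ are constants.

In each case, let $\mathcal P$ be the linear space of all polynomials of the stated form. Give $w_3$ weight two and the other variables weight one, and let $k(\Pi)$ be the lowest weight of a monomial of $\Pi$.

Each of (S.5)–(S.7) can be solved for its last $w$-variable. It then defines a hypersurface $S$, independent of $g$, with coordinates $\sigma$, $(\sigma,w_1)$, or $(\sigma,w_1,w_2)$. Let $\ell(\Pi)$ be the order of vanishing of $\Pi|_S$ at the origin. If $k=0$, then $\ell=0$.

**Lemma.** *Every nonzero $\Pi\in\mathcal P$ satisfies $\ell(\Pi)\le6$ and $\ell(\Pi)\le k(\Pi)+p$.*

*Proof for uniform delay.* Let $\Pi=c_0+c_1\sigma+c_2w+c_3\sigma^2+c_4\sigma w+c_5w^2$, and substitute (S.5). The coefficients of $\sigma^0,\dots,\sigma^4$ vanish exactly when

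$$
c_0=0,\quad c_1=-c_2,\quad c_2+c_3+c_4+c_5=0,\quad \tfrac12c_2+c_4+2c_5=0,\quad\tfrac16c_2+\tfrac12c_4+2c_5=0.
$$

These give $(c_3,c_4,c_5)=c_2\,(-\tfrac5{12},-\tfrac23,\tfrac1{12})$, which is the conic (6). The coefficient of $\sigma^5$ is then $c_2/24\ne0$. Hence $\ell\le5$, and $\ell\le k+4$.

*Proof for link-wise delays.* Put $\mu=aw_1+bw_2$ and $y=w_1+w_2-\sigma$. Since $a\ne b$, the variables $(\sigma,\mu,y)$ are linear coordinates, and $(\sigma,\mu)$ are local coordinates on $S$. Expanding (S.6) gives

$$
y=\sigma\mu-\tfrac{a+b}2\sigma^2\mu+\tfrac{ab}2\sigma^3+(\text{terms of degree}\ge4).
$$

Write $\Pi=\Pi_0(\sigma,\mu)+y\,[c_0+\Lambda(\sigma,\mu)]+c_1y^2$, with $\deg\Pi_0\le2$ and $\Lambda$ a linear form. The cubic part of $\Pi|_S$ is

$$
c_0\big(\tfrac{ab}2\sigma^3-\tfrac{a+b}2\sigma^2\mu\big)+\sigma\mu\Lambda .
$$

It vanishes only if $c_0=0$ and $\Lambda=0$. So either $\ell\le3$, or $\Pi=c_1y^2$, for which $k=2$ and $\ell=4$. In both cases $\ell\le k+2$.

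*Proof for node-wise delays.* The terms of $\Pi|_S$ of degree five and six do not involve $\Pi_0$. In $(\Pi_0-\Pi)|_S$, the coefficients of selected monomials in $w_1,w_2$ are

$$
\begin{aligned}
w_1^2w_2:&\quad q_1-(q_3-2q_4)B,\\
w_1^2:&\quad -Bq_1-q_4B^2,\\
w_1w_2:&\quad q_0-Aq_1-Bq_2+(q_3-4q_4)AB,\\
w_1:&\quad -Bq_0+ABq_1+2q_4AB^2,\\
1:&\quad ABq_0-q_4A^2B^2.
\end{aligned}
$$

Those of $w_2^2$ and $w_2$ follow by exchanging $a\leftrightarrow b$ and $q_1\leftrightarrow q_2$. Write $q_0=x_0+x_1\sigma+x_2\sigma^2$, $q_1=y_0+y_1\sigma$, and $q_2=y_0'+y_1'\sigma$, and define

$$
h(t)=\tfrac16x_0t^3+\tfrac12x_1t^2+(x_2-2q_4)t.
$$

Suppose that all terms of degree five vanish. Reading the list from top to bottom, we obtain the following conditions.

- The term $\sigma^2w_1^2w_2$ gives $q_3=2q_4$.
- The terms $\sigma^3w_1^2$ and $\sigma^3w_2^2$ give $y_1=-2q_4-by_0/2$ and $y_1'=-2q_4-ay_0'/2$.
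- The term $\sigma^3w_1w_2$ gives $(a-b)(ay_0-by_0')=0$, so $ay_0=by_0'=:K$.
- The terms $\sigma^4w_1$ and $\sigma^4w_2$ give $h(b)=h(a)=K(a+b)/2$.
- The term $\sigma^5$ gives $h(a+b)=0$.

Thus $h(t)=t(a+b-t)(h_0+h_1t)$ for some constants $h_0,h_1$. The equality $h(a)=h(b)$ forces $h_1=0$, that is, $x_0=0$.

Suppose that the terms of degree six vanish as well. The terms $\sigma^4w_1^2$ and $\sigma^4w_2^2$ give $12q_4=Kb/a=Ka/b$, so $K=q_4=0$. Then $q_1,q_2,q_3$ vanish. The cubic $h$ has the four zeros $0,a,b,a+b$, so $q_0=0$ too.

It follows that either $\Pi=\Pi_0$, in which case $\ell=k\le4$, or $\ell\le6$. This settles the case $k\ge3$. If $k=2$ and $x_0\ne0$, we have shown that $\ell\le5$. In all remaining cases, the lowest-weight part of $\Pi$ does not contain $w_3$, so $\ell=k$. ∎

### C. From Order of Contact to Error in the Exponents

By the Lemma, restriction to $S$ is injective on $\mathcal P$. Gaussian elimination gives a basis $\Pi_i$ whose restrictions have linearly independent lowest-degree forms $L_i$, of degrees $\ell_i\le6$. The basis does not depend on $g$. Expand the model's polynomial as $\Pi=\sum_ic_i\Pi_i$, where the $c_i$ may depend on $g$ in any way, and set

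$$
M=\sum_i|c_i|g^{\ell_i}>0.
$$

Each slow exponent, together with the $w$-values of its mode, gives a point of $S$. After division by $g$, the coordinates of these points converge to a finite set $\Gamma$. In $\Gamma$, the $w$-coordinates range over a full grid of seventh roots of unity. Above each grid point, the $\sigma$-coordinate takes at least seven distinct values.

No nonzero polynomial of degree at most six vanishes on $\Gamma$, so the vectors $L_i|_\Gamma$ are linearly independent. The values of $g^{-\ell_i}\Pi_i$ at the slow points converge to these vectors. Hence, for small $g$ and a fixed $c'>0$,

$$
\max_{\text{slow points}}|\Pi|\ge c'M.\tag{S.9}
$$

On the other hand, when $\sigma$ is within distance $g$ of a slow point, the Lemma gives

$$
|\partial_\sigma\Pi|\le C'\sum_i|c_i|g^{k(\Pi_i)-1}\le C'g^{-p-1}M.
$$

If every slow exponent lies within $\delta\le g$ of a root of $\Pi$ in its mode, then $|\Pi|\le C'\delta g^{-p-1}M$ at every slow point. Comparison with (S.9) gives $\delta\ge(c'/C')g^{p+1}$, which proves Theorem 2. ∎

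*Remark (phase-only models).* On a directed ring of $N\ge n+2$ nodes, a symmetric phase-only model that reaches $n$ links upstream has exponents that are polynomials in $\zeta$ of degree at most $n$. Inverting (S.5) gives $\sigma=\sum_{i\ge1}(-i)^{i-1}w^i/i!$. The discrete Fourier coefficient of $\zeta^{n+1}$ in the exact exponent is therefore of exact order $g^{n+1}$. Such a model has order at most $n$.

## III. Extensions of the Reduction

### A. Time-Delayed Swarmalators

Section I never uses that $\phi_j$ is scalar. It applies unchanged to $\phi_j\in\mathbb R^n$ and periodic maps $H_{jk}:\mathbb R^n\to\mathbb R^n$, with operator norms in the definition of $\varepsilon$. The swarmalator model of [3] is the case $n=2$. There, $\phi_j$ consists of position and phase in the co-moving frame, and $H_{jk}$ equals $N^{-1}(J\sin\Delta^x\cos\Delta^\theta,\ K\cos\Delta^x\sin\Delta^\theta)$, with constant lags included in the arguments.

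### B. External Forcing

Suppose that $\omega_j$ depends on time and that $|\omega_j^{(n)}|\le\varepsilon^{n+1}$ for $0\le n\le3$. Evaluate $\omega_j$ at $t$ in $P_j$ and at $t+1$ in $Q_j$. The first bound in (S.2) and the residual estimates (S.3) are unchanged, and so is (5).

If $\omega_j(t)$ is only measurable and bounded by $\varepsilon$, subtract $\int_0^t\omega_j$ from $\phi_j$. This removes the forcing and adds to each argument of $H_{jk}$ a known lag whose derivative is at most $2\varepsilon$. The new phases have first and second derivatives $O(\varepsilon)$ and $O(\varepsilon^2)$. For the third row of the table, with these lags included in $P_j$, this gives $\rho=O(\varepsilon^3)$ and $r=O(\varepsilon^2)$. Hence (5) holds with $p=2$.

### C. More Variables per Node

The diagonal Padé approximant $D(-s)/D(s)=e^{-s}+O(s^{2n+1})$ has a denominator of degree $n$ whose zeros all lie in $\operatorname{Re}s<0$ [7]. Let $(\mathsf A,\mathsf b)$ be the companion realization of $D$. Take $v_j\in\mathbb R^n$, with $n=d-1$, and set

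$$
\dot\phi_j=P_j,\qquad\tau_j\dot v_j=\mathsf Av_j+\mathsf bP_j,
$$

where $v_k$ in $P_j$ is replaced by $\mathsf c_{jk}\cdot v_k$. With $\vartheta=\tau_{jk}/\tau_k$, choose $\mathsf c_{jk}$ so that

$$
\mathsf c_{jk}\cdot(s-\mathsf A)^{-1}\mathsf b=\frac{1-e^{-\vartheta s}}{\vartheta s}+O(s^{p-1}).
$$

The left-hand side ranges over all strictly proper rational functions with denominator $D$. So $p=n+1$ is possible for every $\vartheta\in[0,1]$, with bounded $\mathsf c_{jk}$, and the Padé property gives $p=2n+1$ for $\vartheta=1$.

Now take

$$
\bar v_j=-\sum_{i=0}^{p-2}\mathsf A^{-i-1}\mathsf b\,\tau_j^i\phi_j^{(i+1)}.
$$

Then $\phi_k-\tau_{jk}\mathsf c_{jk}\cdot\bar v_k$ is the Taylor polynomial of degree $p-1$ for $\phi_k(t-\tau_{jk})$, so $\rho=O(\varepsilon^{p+1})$. The residual of the $v$-equation telescopes to $-\mathsf A^{1-p}\mathsf b\,\tau_j^{p-1}\phi_j^{(p)}+\mathsf b\rho_j=O(\varepsilon^p)$.

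Sections I.B and I.D then apply with the kernel $\tau_j^{-1}e^{\mathsf As/\tau_j}$ and the weights $\gamma/2$ and $\gamma$, where $0<\gamma\le1$ is smaller than the decay rate of $e^{\mathsf At}$. Theorem 1 follows with $C^p$ norms in $\varepsilon$, initial data $v=\bar v$ at $t_0=p\tau$, attraction rate $e^{-\gamma t/\tau}$, and constants that depend only on $d$.
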